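\documentclass{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfntn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Mo}{M^\circ}
\newcommand{\Ao}{A^\circ}
\newcommand{\be}{\mathbf e}
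\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Derivation of the Bjerknes forces for gas bubbles\\ in an incompressible viscous liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the Bjerknes forces from the three-dimensional Navier--Stokes equations. The liquid contains finitely many gas bubbles, which translate, pulsate and deform along any fixed number of shape modes under a rapidly oscillating pressure. For data of arbitrary size, weak solutions converge to a Navier--Stokes flow around spheres driven by an explicit averaged potential, until a collision or a resonance with the forcing occurs. For distant bubbles, the first two terms of this potential are the classical primary and secondary Bjerknes laws. Free oscillations exert a further force, which we determine under non-resonance conditions by means of damped adiabatic invariants. As an application, every collision-free solution of Newton's $N$-body problem is a limit of rescaled bubble trajectories. The proof rests on a modulated energy and on a splitting of the weak formulation that confines all singular terms to finitely many moments of the velocity.
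\end{abstract}

\tableofcontents

\section{Introduction}
Consider $N\ge1$ gas bubbles in a liquid of unit density that fills the rest of $\R^3$. Fix an integer $L\geq0$. Let $\cY$ be the space of real functions on $\mathbb S^2$ spanned by the constants and the spherical harmonics of degrees $2,\dots,L$, with the mean-square norm. We set $E=\R^{3N}\times\cY^N$, write $z=(z_x,z_r)$ for its elements, and regard both factors as subspaces of $E$. A point $q=(x,r)\in E$ with all $r_i>0$ describes the bubbles and the liquid domain
\[
\cB_i(q)=\{x_i+s\hat y \mid \hat y\in\mathbb S^2,\ 0\le s<r_i(\hat y)\},\qquad \cF(q)=\R^3\setminus\bigcup_{i=1}^N\overline{\cB_i(q)}.
\]
For $L=0$ the bubbles are balls of variable radius. Let $n$ be the unit normal pointing into the liquid. If $q$ moves with velocity $z$, the interface has normal velocity
\[
\cN_q[z]=\big(z_{x,i}+z_{r,i}(\hat y)\hat y\big)\cdot n\quad\text{at the point } x_i+r_i(\hat y)\hat y .
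\]
We denote by $\cQ$ the open set of those $q$ for which the closed bubbles are disjoint and $z\mapsto\cN_q[z]$ is injective. It contains every configuration of disjoint closed balls. The symbol $\partial_z$ stands for the derivative with respect to $q$ in the direction $z$.

The liquid has viscosity $\nu>0$. With $D(u)=\frac12(\nabla u+\nabla u^\top)$, its velocity satisfies
\begin{align}
&\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad \dv u=0 &&\text{in }\cF(q(t)),\label{eq:NS}\\
&u\cdot n=\cN_q[\dot q],\qquad (D(u)n)\times n=0&&\text{on }\partial\cF(q(t)),\label{eq:BC}
\end{align}
and $u,p$ vanish at infinity. Here $p$ is the excess over a prescribed ambient pressure
\[
\eps^{-2}p_0+\eps^{-1}\re\big(e^{\ii\Omega t/\eps}p_a(y)\big),
\]
whose gradient is balanced by a body force. The constants $p_0\ge0$ and $\Omega>0$ are fixed, $\eps>0$ is small, and the smooth bounded function $p_a:\R^3\to\mathbb C$ represents the sound field. The potential energy is
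\begin{gather*}
W_\eps(t,q)=\eps^{-2}U(r)+\eps^{-1}\re\big(e^{\ii\Omega t/\eps}g(q)\big),\\
U(r)=\sum_{i}\Big(\sigma|\partial\cB_i|+p_0|\cB_i|+\frac{c_i|\cB_i|^{1-\gamma_i}}{\gamma_i-1}\Big),\qquad g(q)=\sum_i\int_{\cB_i(q)}p_a\,dy,
\end{gather*}
where $\sigma>0$ is the surface tension and $c_i>0$, $\gamma_i>1$ describe the gas. The normal stresses are required to balance against every admissible motion of the interface:
\begin{equation}\label{eq:stress}
\int_{\partial\cF(q)}\big(2\nu D(u)n\cdot n-p\big)\,\cN_q[z]=\partial_zW_\eps(t,q)\qquad\forall\,z\in E .
\end{equation}

The equilibrium radius $a_i$ is the unique solution of $p_0+2\sigma/a_i=c_i(4\pi a_i^3/3)^{-\gamma_i}$. The point $a=(a_1,\dots,a_N)$ is critical for $U$. The Hessian $K$ of $U$ at $a$ acts on the harmonics of degree $l$ of bubble $i$ as multiplication by $4\pi a_i^3\omega_{i,l}^2/(l+1)$, where
\begin{equation}\label{eq:isolated}
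\omega_{i,0}^2=\frac{3\gamma_ip_0}{a_i^2}+\frac{2(3\gamma_i-1)\sigma}{a_i^3},\qquad \omega_{i,l}^2=\frac{(l-1)(l+1)(l+2)\sigma}{a_i^3}\quad(2\le l\le L).
\end{equation}
These are the squared Minnaert and Lamb frequencies of an isolated bubble \cite{Lamb}. In particular, $K$ is positive definite on $\cY^N$. We extend it by zero on $\R^{3N}$.

\begin{rmrk}
In the time variable $t/\eps$, the sound has relative amplitude of order $\eps$, the damping rate is of order $\eps$, and the motion is followed for about $1/\eps$ periods. This is the time the bubbles need to travel a distance comparable to their size.
\end{rmrk}

\subsection{Weak formulation and main results}
For $q\in\cQ$ and $z\in E$, let $h_q[z]=\nabla\Phi$, where $\Phi$ is harmonic in $\cF(q)$, vanishes at infinity and satisfies $\partial_n\Phi=\cN_q[z]$. The added mass and dissipation matrices,
\[
M(q)z\cdot z'=\int_{\cF(q)}h_q[z]\cdot h_q[z'],\qquad A(q)z\cdot z'=2\int_{\cF(q)}\nabla h_q[z]:\nabla h_q[z'],
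\]
are symmetric and positive definite. Let $\cH(q)$ be the space of divergence-free fields in $L^2(\R^3)$ that vanish in the bubbles. Such fields are tangent to $\partial\cF(q)$ and orthogonal to all square-integrable gradients on $\cF(q)$. Let $\cD$ be the space of divergence-free fields in $C_c^\infty(\R^3)$. For $\varphi\in\cD$, the projection onto $\cH(q)$ is given in $\cF(q)$ by $\Pi_q\varphi=\varphi-\nabla\Psi$, where $\Psi$ is harmonic, vanishes at infinity and satisfies $\partial_n\Psi=\varphi\cdot n$.

We test the equations with the fields $h_q[z]+\Pi_q\varphi$. For fixed $q$, they are dense among the divergence-free $H^1$ fields with normal trace in the range of $\cN_q$. Indeed, a tangent divergence-free $H^1$ field has a divergence-free $H^1$ extension to $\R^3$, and $\Pi_q$ is bounded in $H^1$. Unless another domain is shown, space integrals and the $L^2$ norm $\|\cdot\|$ are taken over the liquid domain.

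\begin{dfntn}\label{def:weak}
A pair $(q,u)$ is a weak solution of \eqref{eq:NS}--\eqref{eq:stress} on $[0,T)$ if it has the following properties.
\begin{itemize}
\item $q\in C^1([0,T);\cQ)$ and $u=h_q[\dot q]+v$ with $v(t)\in\cH(q(t))$. The field $v$ is weakly continuous in $L^2(\R^3)$, and $\|v\|_{H^1(\cF(q))}\in L^2_{\rm loc}([0,T))$.
\item For all $z\in E$, $\varphi\in\cD$ and $t<T$, the field $\psi=h_{q(\cdot)}[z]+\Pi_{q(\cdot)}\varphi$ satisfies
\begin{equation}\label{eq:weak}
\Big[\int u\cdot\psi\Big]_0^t=\int_0^t\!\!\int\big(u\cdot\partial_t\psi+u\otimes u:\nabla\psi-2\nu D(u):D(\psi)\big)-\int_0^t\partial_zW_\eps .
\end{equation}
\item For all $t<T$,
\begin{equation}\label{eq:energy}
\Big[\tfrac12\|u\|^2+W_\eps\Big]_0^t+2\nu\int_0^t\|D(u)\|^2\le\int_0^t\partial_tW_\eps .
\end{equation}
\end{itemize}
It is called maximal if $T=\infty$ or if $q([0,T))$ lies in no compact subset of $\cQ$.
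\end{dfntn}

Maximal weak solutions exist for all data, by Proposition~\ref{prop:exist} below.

We now describe the limit. Let $\cX$ be the set of $x\in\R^{3N}$ with $|x_i-x_j|>a_i+a_j$ for $i\ne j$. Put $\Mo(x)=M(x,a)$, $\Ao(x)=A(x,a)$ and $J=\dim\cY^N$. The natural frequencies $0<\omega_1(x)\le\dots\le\omega_J(x)$ and the modes $e_k(x)\in E$ are defined by
\[
Ke_k=\omega_k^2\Mo e_k,\qquad \Mo e_j\cdot e_k=\delta_{jk}.
\]
The $e_k$ span the $\Mo$-orthogonal complement of $\R^{3N}$, so their components $e_{k,r}$ form a basis of $\cY^N$. On the open set
$\cO=\{x\in\cX\mid \omega_k(x)\ne\Omega\text{ for all }k\}$
we define the forced response and the \emph{Bjerknes potential}:
\begin{equation}\label{eq:V}
Z(x)=-\big(K-\Omega^2\Mo(x)\big)^{-1}\nabla g(x,a),\qquad \cV(x)=\tfrac14\re\big(\overline{\nabla g(x,a)}\cdot Z(x)\big).
\end{equation}
The limit system consists of \eqref{eq:NS}--\eqref{eq:BC} with $q=(x,a)$, together with
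\begin{equation}\label{eq:limit}
\int_{\partial\cB_i}\big(2\nu D(u)n-pn\big)+F_i=0,\qquad 1\le i\le N,
\end{equation}
for a force $F(t)\in\R^{3N}$. Its weak solutions are defined as above with three changes: $z$ ranges over $\R^{3N}$, the term $-\partial_zW_\eps$ becomes $F\cdot z$, and \eqref{eq:energy} becomes
\begin{equation}\label{eq:limenergy}
\big[\tfrac12\|u\|^2\big]_0^t+2\nu\int_0^t\|D(u)\|^2\le\int_0^tF\cdot\dot x .
\end{equation}

Fix $x_0\in\cO$, $\xi_0\in\cY^N$ and $w_0\in E$. Along a sequence $\eps\to0$, we consider viscosities $\nu_\eps>0$ and data such that
\begin{equation}\label{eq:data}
\begin{gathered}
q_\eps(0)=(x_0,a+\eps\xi_0),\qquad \dot q_\eps(0)=w_0,\qquad v_\eps(0)\to v_0\ \text{ in }L^2(\R^3),\\
\nu_\eps\to\nu\in[0,\infty),\qquad v_0=0\ \text{ if }\nu=0 .
\end{gathered}
\end{equation}
There is a unique decomposition, with $X_0\in\R^{3N}$ and all coefficients evaluated at $x_0$,
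\[
\xi_0=\re Z_r+\sum_k\alpha_k^0e_{k,r},\qquad w_0=\re(\ii\Omega Z)+X_0+\sum_k\beta_k^0e_k .
\]
The initial action of mode $k$ is $I_k^0=\big((\beta_k^0)^2+\omega_k^2(\alpha_k^0)^2\big)/(2\omega_k)$. We say that the data are \emph{prepared} if all the $I_k^0$ vanish. This puts no restriction on $X_0$ or $v_0$.

\begin{thrm}\label{thm:main}
Let $(q_\eps,u_\eps)$ be any maximal weak solutions satisfying \eqref{eq:data}. There exist a subsequence, a time $T_*\in(0,\infty]$ and a weak solution $(x,u)$ of the limit system on $[0,T_*)$, with $x(t)\in\cO$ and data $(x,\dot x,v)(0)=(x_0,X_0,v_0)$, such that the following holds. If $T_*<\infty$, then $x([0,T_*))$ lies in no compact subset of $\cO$. For each $T<T_*$:
\begin{enumerate}
\item[(i)] The solutions are defined on $[0,T]$ for small $\eps$, and
\[
q_\eps\to(x,a)\ \text{ uniformly},\qquad \dot q_\eps\rightharpoonup(\dot x,0)\ \text{ weakly-$*$ in }L^\infty,\qquad v_\eps\to v\ \text{ in }L^2(0,T;L^2_{\rm loc}(\R^3)).
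\]
The force is $F=-\nabla\cV(x)+G$, where $G\cdot z=\frac12\tr(\Sigma\,\partial_z\Mo)$ for a bounded, symmetric, nonnegative matrix $\Sigma(t)$. If $\nu=0$, then $v=0$.
\item[(ii)] Suppose that the data are prepared and that $\omega_k(x(t))\ne2\Omega$ for all $k$ and a.e. $t\le T$. Then $F=-\nabla\cV(x)$ on $[0,T]$.
\item[(iii)] For general data, set $\omega_0=\Omega$. Suppose that for a.e. $t\le T$ no relation $\omega_i+\omega_j=\omega_k$ with $0\le i,j,k\le J$ holds at $x(t)$. Then
\[
|G(t)|\le C(x(t))\exp\Big(-\nu\int_0^t\lambda(x(s))\,ds\Big)\sum_kI_k^0,
\]
where $C$ is continuous on $\cX$ and $\lambda>0$ is the least eigenvalue of $(\Mo)^{-1}\Ao$. If in addition the $\omega_k(x(t))$ are distinct for all $t\le T$, then
\begin{equation}\label{eq:actions}
G=-\sum_{k=1}^JI_k\nabla\omega_k(x),\qquad \dot I_k=-\nu\,(\Ao e_k\cdot e_k)\,I_k,\qquad I_k(0)=I_k^0 .
\end{equation}
\end{enumerate}
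\end{thrm}

For prepared data at low frequency, no condition on the trajectory is needed.

\begin{crllr}\label{cor:low}
The number $\omega_*=\inf_\cX\omega_1$ is positive. If $2\Omega<\omega_*$ and the data are prepared, then $F=-\nabla\cV(x)$ on $[0,T_*)$, and either $T_*=\infty$ or two bubbles of the limit flow touch at time $T_*$.
\end{crllr}

The next statement identifies $\cV$ when the distances between the bubbles and the length scale of the sound field are large.

\begin{thrm}\label{thm:far}
Suppose that $\Omega$ differs from all the frequencies \eqref{eq:isolated}, and set $\chi_i=4\pi a_i/(\omega_{i,0}^2-\Omega^2)$. Let $p_a(y)=\phi(\delta y)$ with $\phi$ smooth and bounded. Let $\delta x$ range over a compact set of $N$-tuples of distinct points. Then $x\in\cO$ for small $\delta>0$, and
\begin{equation}\label{eq:far}
\cV(x)=-\frac14\sum_i\chi_i|p_a(x_i)|^2-\frac{\Omega^2}{8\pi}\sum_{i<j}\chi_i\chi_j\frac{\re\big(\overline{p_a(x_i)}\,p_a(x_j)\big)}{|x_i-x_j|}+R(x),
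\end{equation}
with $|\nabla^kR|\le C_k\delta^{2+k}$ for every $k\ge0$.
\end{thrm}

The first sum gives the primary Bjerknes force. A bubble driven below its Minnaert frequency is pulled towards the maxima of $|p_a|$, and one driven above it towards the minima. The second sum gives the secondary force. In a uniform field it is an inverse-square attraction if $\chi_i\chi_j>0$ and a repulsion otherwise. Neither term depends on $L$.

\begin{crllr}\label{cor:newton}
Let $\bar x:[0,T]\to\R^{3N}$ be a collision-free solution of Newton's equations
\[
\bar x_i''=\sum_{j\ne i}m_j\frac{\bar x_j-\bar x_i}{|\bar x_j-\bar x_i|^3},\qquad m_j>0 .
\]
There are $c_i,\gamma_i,\Omega$ and a constant $p_a$ with the following property. For every $\kappa>0$ there are $\delta,\eps_0>0$ such that, for $0<\eps,\nu<\eps_0$, every maximal weak solution with prepared data $x_0=\bar x(0)/\delta$, $X_0=\delta^{1/2}\bar x'(0)$, $v(0)=0$ exists on $[0,\delta^{-3/2}T]$ and satisfies
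\[
\sup_{0\le\tau\le T}\big|\delta\,x_\eps(\delta^{-3/2}\tau)-\bar x(\tau)\big|\le\kappa .
\]
\end{crllr}

\subsection{State of the art and discussion}
The forces between pulsating bodies, and their analogy with gravitation, go back to C.~A.~Bjerknes and V.~Bjerknes \cite{Bjerknes}. The two leading terms of \eqref{eq:far} are classical; see Crum \cite{Crum} for bubbles in a sound field. Corrections due to the coupling of the pulsations were studied in \cite{Zabolotskaya,HKN,Doinikov}, and averaged equations for vibrated suspensions in \cite{SLS}. These works use potential flow or reduced equations, and viscosity, when present, enters the bubble equations through drag and damping terms. To our knowledge, the Bjerknes forces have not previously been obtained by a convergence theorem for solutions of the Navier--Stokes equations.

Rigorous results on oscillating bubbles include the analysis of the linear Minnaert resonance \cite{Ammari} and of the relaxation of a radially symmetric bubble \cite{LW}. The work closest to ours is that of Burtea and G\'erard-Varet. In \cite{BGV1} they introduce the viscous model with the relaxed stress balance \eqref{eq:stress} for spherical bubbles, and construct solutions of Leray type up to collision. In \cite{BGV2} they give a variational derivation of reduced models with parametrized shapes. We include an existence proof because we need both the forcing and the shape modes. In that proof, the quadratic terms are handled through compactness in time of the momentum tested against the bubble modes, a device used for a compressible fluid by Lespagnol and Hillairet \cite{LH}. As $\eps\to0$ this compactness is lost, and the force $F$ measures its failure.

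For ordinary differential equations, averaged potentials are due to Kapitza \cite{Kapitza}. Forces of the form $-\sum I_k\nabla\omega_k$ appear in the theory of strong constraints of Rubin and Ungar \cite{RU}, Takens \cite{Takens} and Bornemann \cite{Bornemann}, the last of whom works with weak convergence. The description of a fast motion by an invariant Young measure is taken from Artstein and Vigodner \cite{AV}.

Two difficulties arise when these ideas are applied to weak solutions. First, the sound supplies energy at a rate of order $1/\eps$, so that \eqref{eq:energy} gives no uniform bound. We modulate the energy around the forced response, which cancels the singular terms and leaves only quadratic errors. Second, the vortical part of the flow is large and has only Leray regularity. We show that its equation has no singular term and is affine in $\dot q$. It is therefore compact, and its coupling with the oscillations reduces, after averaging, to a skew-symmetric matrix that does not change the actions.

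The number $L$ is arbitrary but fixed, and our constants depend on it. We make no claim about the unconstrained free boundary problem, or about the passage through a resonance $\omega_k(x)=\Omega$.

Section~\ref{sec:inter} states the intermediate results. Section~\ref{sec:pot} collects the tools for moving domains, and Section~\ref{sec:proofs} proves the intermediate results. Section~\ref{sec:main} contains the proofs of the two theorems and their corollaries.

\section{Intermediate results}\label{sec:inter}
We first separate the potential and vortical parts of the flow. For $v\in\cH(q)$ of class $H^1$ in the liquid, define
\[
\Gamma(q,v)w\cdot z=2\int v\cdot(h_q[w]\cdot\nabla)h_q[z],\qquad f(q,v)\cdot z=\int\big(v\otimes v-2\nu D(v)\big):\nabla h_q[z].
\]
The matrix $\Gamma$ is skew-symmetric, since $\Gamma z\cdot z=\int v\cdot\nabla|h_q[z]|^2=0$.

\begin{prpstn}[Splitting]\label{prop:split}
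Write $h=h_q[\dot q]$. The identities \eqref{eq:weak} are equivalent to the time-integrated form of
\begin{align}
\ddt(M\dot q)&=\tfrac12\nabla_q(M\dot q\cdot\dot q)-\nabla_qW_\eps+(\Gamma-\nu A)\dot q+f,\label{eq:q}\\
\ddt\int v\cdot\varphi&=\int\big(v\otimes v+v\otimes h+h\otimes v-2\nu D(v)-2\nu\nabla h\big):\nabla\Pi_q\varphi\qquad\forall\,\varphi\in\cD.\label{eq:v}
\end{align}
Given \eqref{eq:q}, the inequality \eqref{eq:energy} is equivalent to
\begin{equation}\label{eq:venergy}
\big[\tfrac12\|v\|^2\big]_0^t+2\nu\int_0^t\|D(v)\|^2\le-\int_0^t\!\!\int\big(v\otimes v+2\nu D(v)\big):\nabla h .
\end{equation}
The same holds for the limit system, if only the $x$-component of \eqref{eq:q} is kept and $-\nabla_xW_\eps$ is replaced by $F$.
\end{prpstn}

\begin{prpstn}[Existence]\label{prop:exist}
Let $\eps,\nu>0$. For all $q(0)\in\cQ$, $\dot q(0)\in E$ and $v(0)\in\cH(q(0))$, there is a maximal weak solution with these data.
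\end{prpstn}

In the rest of this section, $(q_\eps,u_\eps)$ is as in Theorem~\ref{thm:main}, and $q_\eps=(x_\eps,a+\eps\xi_\eps)$.

\begin{prpstn}[Uniform bounds]\label{prop:bounds}
Let $\cK\subset\cO$ be compact and $T>0$. There is a constant $C$ such that, for small $\eps$,
\begin{equation}\label{eq:bounds}
|\dot q_\eps(t)|^2+|\xi_\eps(t)|^2+\|v_\eps(t)\|^2+\nu_\eps\int_0^t\|D(u_\eps)\|^2\le C
\end{equation}
whenever $t\le T$, the solution is defined on $[0,t]$, and $x_\eps([0,t])\subset\cK$.
\end{prpstn}

We next introduce the fast variables, omitting the index $\eps$:
\begin{gather*}
\theta=e^{\ii\Omega t/\eps},\qquad \zeta=\re(\theta Z(x)),\qquad \zeta'=\re(\ii\Omega\theta Z(x)),\\
\eta=\xi-\zeta_r,\qquad P=M(q)\dot q-\Mo\zeta',\qquad Y=(\theta,\eta,P).
\end{gather*}
By \eqref{eq:V},
\begin{equation}\label{eq:zeta}
\Omega^2\Mo\zeta=K\zeta+\re(\theta\nabla g(x,a)).
\end{equation}
We decompose $(\Mo)^{-1}P=X+b$, with $X\in\R^{3N}$ and $b$ in the span of the $e_k$, and we set $w=\zeta'+X+b$. For fixed $x$, each of $\xi,X,b,w$ is a real-linear function of $Y$. Moreover $P_x=\Mo_{xx}X$, where $\Mo_{xx}$ is the translational block of $\Mo$.

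Since $M(q)\dot q=\Mo w$, the bound \eqref{eq:bounds} gives $\dot q=w-\eps(\Mo)^{-1}(\partial_\xi M)w+O(\eps^2)$. Expanding \eqref{eq:q} and using \eqref{eq:zeta}, we find $\dot x=w_x+O(\eps)$ and
\begin{align}
\dot\eta&=\eps^{-1}b_r-\big[(\Mo)^{-1}(\partial_\xi M)w\big]_r-\partial_{w_x}\zeta_r+O(\eps),\label{eq:eta}\\
\dot P&=-\eps^{-1}K\eta+\tfrac12\nabla_q(Mw\cdot w)-\tfrac12\partial_\xi^2\nabla U-\re(\theta\,\partial_\xi\nabla g)-\partial_{w_x}(\Mo\zeta')\notag\\
&\quad+(\Gamma-\nu_\eps\Ao)w+f+O(\eps).\label{eq:P}
\end{align}
The derivatives on the right are taken at $(x,a)$ with $\theta$ and $w$ fixed. In short,
\begin{equation}\label{eq:Y}
\dot Y=\eps^{-1}\cL(x)Y+Q(x,Y)+\big(0,0,(\Gamma-\nu_\eps\Ao)w+f\big)+O(\eps),
\end{equation}
where $\cL(x)Y=(\ii\Omega\theta,b_r,-K\eta)$ and $Q$ is smooth in $x$ and homogeneous quadratic in $Y$.

Freeze $x$ and write $\eta=\sum\alpha_ke_{k,r}$ and $b=\sum\beta_ke_k$. Under the flow $e^{s\cL(x)}$, the vector $X$ is constant, $\theta$ is multiplied by $e^{\ii\Omega s}$, and the \emph{free amplitude} $\beta_k+\ii\omega_k\alpha_k$ is multiplied by $e^{\ii\omega_ks}$. A monomial in these variables and their conjugates is thus multiplied by $e^{\ii\omega s}$ for some real $\omega$, which we call its frequency.

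\begin{prpstn}[Averaging]\label{prop:avg}
Suppose that the solutions are defined on $[0,T]$ and that $x_\eps([0,T])$ stays in a compact subset of $\cO$. Along a subsequence, $x_\eps\to x$ uniformly, $v_\eps\to v$ in $L^2(0,T;L^2_{\rm loc}(\R^3))$, and $(q,v)=((x,a),v)$ satisfies \eqref{eq:v}--\eqref{eq:venergy} with $v(0)=v_0$. If $\nu=0$, then $v=0$. Moreover, $Y_\eps$ generates a Young measure, whose mean at time $t$ we denote by $\langle\cdot\rangle$, with the following properties.
\begin{enumerate}
\item[(a)] For a.e. $t$, every monomial with nonzero frequency at $x(t)$ has mean zero.
\item[(b)] Let $I(x,Y)$ be smooth and invariant under $e^{s\cL(x)}$. Then $I(x_\eps,Y_\eps)$ converges uniformly to an absolutely continuous representative of $\langle I\rangle$, and
\begin{equation}\label{eq:slow}
\ddt\langle I\rangle=\big\langle w_x\cdot\nabla_xI+Q\cdot\nabla_YI\big\rangle+\big\langle\big((\Gamma-\nu\Ao)w+f\big)\cdot\nabla_PI\big\rangle,
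\end{equation}
where $\Gamma$ and $f$ are evaluated at the limit $(q,v)$.
\end{enumerate}
\end{prpstn}

\section{Potential flows and moving domains}\label{sec:pot}
Let $\mathcal M=\{(q,y)\mid q\in\cQ,\ y\in\overline{\cF(q)}\}$, which is a smooth manifold with boundary.

\begin{lmm}\label{lem:smooth}
The field $\psi=h_q[z]+\Pi_q\varphi$ is smooth on $\mathcal M$. Locally uniformly in $q$, it satisfies
$|\partial_q^\alpha\nabla^k\psi|\le C(1+|y|)^{-2-k}$,
where $C$ is a continuous seminorm of $(z,\varphi)\in E\times\cD$.
\end{lmm}

\begin{proof}
Near a given $q_*$, map $\cF(q_*)$ onto $\cF(q)$ by diffeomorphisms that are smooth in $(q,y)$ and equal to the identity outside a fixed ball. The two Neumann problems become coercive variational problems on the fixed space of $L^6$ functions with gradient in $L^2$, with coefficients and data smooth in $q$. Their solutions depend smoothly on $q$ in that space. By elliptic regularity, they also do so in every Sobolev norm on bounded sets. Outside the ball, the potentials and their $q$-derivatives are harmonic and belong to $L^6$, which gives the decay.
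\end{proof}

The same diffeomorphisms show that Korn's inequality $\|v\|_{H^1(\cF(q))}\le C(\|v\|+\|D(v)\|)$ holds locally uniformly in $q$. The following identity is a form of Kirchhoff's Lagrangian description of potential flow \cite[Chapter VI]{Lamb}.

\begin{lmm}\label{lem:bracket}
For $w,z\in E$, $\varphi\in\cD$, $h=h_q[w]$ and $\psi=h_q[z]+\Pi_q\varphi$, we have
\[
\int h\cdot(\partial_w\psi+h\cdot\nabla\psi)=\tfrac12(\partial_zM)w\cdot w .
\]
\end{lmm}

\begin{proof}
The boundary conditions say that the vector fields $(w,h)$ and $(z,\psi)$ on $\mathcal M$ are tangent to $\partial\mathcal M$. So is their Lie bracket $(0,\Xi)$, where
\[
\Xi=\partial_w\psi+h\cdot\nabla\psi-\partial_zh-\psi\cdot\nabla h .
\]
Thus $\Xi$ is tangent to $\partial\cF(q)$. It is also divergence-free and square-integrable, hence orthogonal to the gradient $h$. The integral in the statement therefore equals $\frac12\int(\partial_z+\psi\cdot\nabla)|h|^2$. Since $\psi\cdot n=\cN_q[z]$, Reynolds' formula identifies this with $\frac12\partial_z\int|h|^2$.
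\end{proof}

\begin{lmm}\label{lem:compact}
Let $q^m\to q$ in $C([0,T];\cQ)$. Let $v^m(t)\in\cH(q^m(t))$ be weakly continuous in time, with
\[
\sup_t\|v^m\|^2+\int_0^T\|v^m\|^2_{H^1(\cF(q^m))}\le C .
\]
Suppose that $\int v^m\cdot\varphi$ converges uniformly on $[0,T]$ for all $\varphi$ in an $L^2$-dense subset of $\cD$. Then there is a weakly continuous $v$, with $v(t)\in\cH(q(t))$, such that $v^m(t)\rightharpoonup v(t)$ for every $t$ and
\[
v^m\to v\ \text{ in }L^2(0,T;L^2_{\rm loc}(\R^3)),\qquad \mathbf 1_{\cF(q^m)}\nabla v^m\rightharpoonup\mathbf 1_{\cF(q)}\nabla v\ \text{ in }L^2 .
\]
Moreover, let $S$ be a smooth vector or tensor field on $\mathcal M$ with $|S|\le C(1+|y|)^{-2}$ locally uniformly in $q$. Then the integrals over $\cF(q^m)$ of $v^m$, $v^m\otimes v^m$ and $\nabla v^m$ against $S(q^m,\cdot)$ converge strongly in $L^2(0,T)$ to the corresponding integrals for $(q,v)$.
\end{lmm}

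\begin{proof}
The $v^m(t)$ are divergence-free on $\R^3$, so they converge weakly, uniformly in $t$. The limit vanishes in the limiting bubbles. Extension by zero is bounded from $H^1(\cF(q^m))$ to $H^{1/3}(\R^3)$, uniformly in $m$ and $t$. For a mollifier $\rho_\kappa$ this gives
\[
\|v^m-\rho_\kappa*v^m\|_{L^2((0,T)\times\R^3)}\le C\kappa^{1/3}.
\]
For fixed $\kappa$, the functions $\rho_\kappa*v^m$ are bounded and converge pointwise. This proves the strong convergence. The weak limit of the gradients is identified with test functions supported in the limiting liquid region.

The first two integrals converge by the strong convergence, the decay of $S$ and the uniform $L^2$ bound. For the third, take a cut-off $\chi(t,\cdot)$ compactly supported in $\cF(q(t))$, equal to one at the points of $\{|y|<1/\kappa\}$ whose distance to the bubbles exceeds $\kappa$. For large $m$, the contribution of $\chi S$ can be integrated by parts, and it converges strongly. The rest is at most $\|\nabla v^m\|\,\|(1-\chi)S\|\le C\kappa^{1/2}\|\nabla v^m\|$.
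\end{proof}

The last lemma is needed only for Corollary~\ref{cor:low}.

\begin{lmm}\label{lem:contact}
There is a constant $C$ such that $C^{-1}\le\Mo(x)\le C$ for all $x\in\cX$.
\end{lmm}

\begin{proof}
By the variational formulation of the Neumann problem,
\[
\Mo z\cdot z=\sup\Big\{\Big(\int_{\partial\cF}\Psi\,\cN[z]\Big)^2\ \Big|\ \Psi\in C_c^\infty(\R^3),\ \|\nabla\Psi\|\le1\Big\}.
\]
Fix $i$ and a sequence in $\cX$. It suffices to prove that, along a subsequence, $|z_i|^2\le C\Mo z\cdot z$ and $\|\Psi\|_{L^1(\partial\cB_i)}\le C\|\nabla\Psi\|$. We may assume that $x_i=0$ and that each other centre either converges or tends to infinity with a limiting direction. The limiting closed balls meet at finitely many points, and their complement is connected.

Choose a closed cap of $\partial\cB_i$ without contact points. On $\partial\cB_i$, the function $\cN[z]$ is a finite sum of spherical harmonics, so it vanishes on the cap only if $z_i=0$. Finitely many functions $\Psi$ supported near the cap then give the first bound.

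For the second, note that some fixed infinite circular cone eventually lies in $\cF$. Sobolev's inequality bounds $\Psi$ in $L^6$ on this cone. The Poincar\'e and trace inequalities then bound $\Psi$ and its traces on every bounded part of $\cF$ away from the contact points. Near a contact point, take the line of centres as third axis. The liquid is $\{g_-(y')<y_3<g_+(y'),\ |y'|<\rho\}$, with $|\nabla g_\pm|\le C$ and $d:=g_+-g_-\ge c|y'|^2$. The vertical mean $\bar\Psi(y')$ satisfies
\[
|\Psi(y',g_\pm)-\bar\Psi|\le\int_{g_-}^{g_+}|\nabla\Psi|\,dy_3,\qquad|\nabla\bar\Psi|\le\frac Cd\int_{g_-}^{g_+}|\nabla\Psi|\,dy_3 .
\]
Using $\dv y'=2$ and a cut-off, we obtain
\[
\int_{|y'|<\rho/2}|\bar\Psi|\le C\int_{\rho/2<|y'|<\rho}|\bar\Psi|+C\int_{|y'|<\rho}|y'||\nabla\bar\Psi| .
\]
The first term on the right is already controlled. The second is at most $C\|\nabla\Psi\|\big(\int_{|y'|<\rho}|y'|^2/d\big)^{1/2}\le C\|\nabla\Psi\|$.
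\end{proof}

\section{Proofs of the intermediate results}\label{sec:proofs}
\subsection{Splitting of the weak formulation}
We prove Proposition~\ref{prop:split}. By orthogonality, $\int u\cdot\psi=M\dot q\cdot z+\int v\cdot\varphi$. The field $\partial_t\psi=\partial_{\dot q}\psi$ is a gradient, so it is orthogonal to $v$. Lemma~\ref{lem:bracket} then gives
\[
\int\big(u\cdot\partial_t\psi+u\otimes u:\nabla\psi\big)=\tfrac12(\partial_zM)\dot q\cdot\dot q+\int(v\otimes v+v\otimes h+h\otimes v):\nabla\psi .
\]
Since $\nabla h_q[z]$ is symmetric, the case $\varphi=0$ of \eqref{eq:weak} is \eqref{eq:q}. The case $z=0$ is \eqref{eq:v}.

By \eqref{eq:q}, $\dot q$ is absolutely continuous. Multiplying \eqref{eq:q} by $\dot q$ yields
\[
\ddt\big(\tfrac12M\dot q\cdot\dot q+W_\eps\big)=\partial_tW_\eps-2\nu\|\nabla h\|^2+\int\big(v\otimes v-2\nu D(v)\big):\nabla h .
\]
We have $\|u\|^2=M\dot q\cdot\dot q+\|v\|^2$ and $D(u)=\nabla h+D(v)$. Hence \eqref{eq:energy} is the sum of \eqref{eq:venergy} and the time integral of this identity. The same computation applies to the limit system.\qed

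\subsection{Existence of weak solutions}
We prove Proposition~\ref{prop:exist}. Choose $(\varphi_j)_{j\ge1}\subset\cD$ such that every element of $\cD$ is the limit in $C_c^\infty$ of a subsequence. We look for $q^m$ and
\[
u^m=h_{q^m}[\dot q^m]+v^m,\qquad v^m=\sum_{j\le m}d_j(t)\,\Pi_{q^m}\varphi_j .
\]
We impose \eqref{eq:weak} for $(z,0)$ with $z\in E$. We also impose it for $(0,\varphi_j)$ with $j\le m$, after adding $[d_j/m]_0^t$ to the left-hand side. This is a system of ordinary differential equations with smooth coefficients. Its mass matrix has the blocks $M(q^m)$ and $\mathbb G+\mathrm{Id}/m$, where $\mathbb G$ is the Gram matrix of the $\Pi_{q^m}\varphi_j$, so it is invertible.

We take the given $q(0),\dot q(0)$ and define $d(0)$ by $(\mathbb G+\mathrm{Id}/m)d(0)=(\int v(0)\cdot\varphi_j)_{j\le m}$. Multiplication by $d(0)$ shows that $\|v^m(0)\|^2+|d(0)|^2/m\le\|v(0)\|^2$. Now multiply the equations by the coefficients of $u^m$ and add them. Reynolds' formula gives
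\[
\int u^m\cdot(\partial_tu^m+u^m\cdot\nabla u^m)=\tfrac12\ddt\|u^m\|^2,
\]
and therefore
\begin{equation}\label{eq:galerkin}
\ddt\Big(\tfrac12\|u^m\|^2+\frac{|d|^2}{2m}+W_\eps\Big)+2\nu\|D(u^m)\|^2=\partial_tW_\eps .
\end{equation}

Exhaust $\cQ$ by compact sets $\cQ_k\subset\operatorname{int}\cQ_{k+1}$, with $q(0)\in\operatorname{int}\cQ_1$. Let $T_k^m$ be the minimum of $k$ and the first time at which $q^m$ reaches $\partial\cQ_k$. By \eqref{eq:galerkin}, the solution exists up to $T_k^m$, and $|\dot q^m|\le C_k$ there. After a diagonal extraction, $T_k^m\to T_k>0$ for every $k$. Put $T^*=\sup_kT_k$ and fix $T<T^*$.

On $[0,T]$, the bounds of Lemma~\ref{lem:compact} follow from \eqref{eq:galerkin} and Korn's inequality. The equations bound the moments $M(q^m)\dot q^m$ and $\int v^m\cdot\varphi_j+d_j/m$ in $H^1(0,T)$, while $|d|/m\le Cm^{-1/2}$. Along a subsequence independent of $T$, we thus have $q^m\to q$ in $C^1([0,T])$, and Lemma~\ref{lem:compact} applies. It allows us to pass to the limit in \eqref{eq:weak} for each $\varphi_j$. Lemma~\ref{lem:smooth} extends the identity to all $\varphi\in\cD$. The data are attained, and \eqref{eq:energy} follows from \eqref{eq:galerkin} by lower semicontinuity.

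Finally, suppose that $T^*<\infty$ and let $k>T^*$. Then $q^m(T_k^m)\in\partial\cQ_k$ for large $m$, so $\operatorname{dist}(q(t),\partial\cQ_k)\le C_k(T_k-t)$ for $t<T_k$. As $k$ is arbitrary, the solution is maximal.\qed

\subsection{The modulated energy}
We prove Proposition~\ref{prop:bounds}, omitting the index $\eps$. Choose $\rho>0$ such that $\cK\times\{|r-a|\le\rho\}\subset\cQ$ and $U(r)-U(a)\ge c|r-a|^2$ for $|r-a|\le\rho$. We work first on an interval where $q$ stays in this set. Let
\[
H=1+|\dot q|^2+|\xi|^2+\|v\|^2,\qquad \ell=\re(\theta\nabla g(x,a)).
\]
Since $\nabla g(q)=\nabla g(x,a)+O(\eps|\xi|)$, the inequality \eqref{eq:energy} gives
\begin{equation}\label{eq:m1}
\Big[\tfrac12\|u\|^2+\frac{U(r)-U(a)}{\eps^2}\Big]_0^t+2\nu\int_0^t\|D(u)\|^2\le\int_0^t\big(-\eps^{-1}\ell\cdot\dot q+CH\big).
\end{equation}
We also have $M(q)=\Mo+O(\eps|\xi|)$ and $\nabla_qW_\eps=\eps^{-1}(K\xi+\ell)+O(H)$. The functions $\zeta,\zeta'$ are bounded, and their time derivatives are $\eps^{-1}\zeta'+O(|\dot q|)$ and $-\eps^{-1}\Omega^2\zeta+O(|\dot q|)$. From \eqref{eq:q} and \eqref{eq:zeta} we obtain
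\begin{align*}
-\ddt(M\dot q\cdot\zeta')&=\eps^{-1}\big((K\xi+\ell)\cdot\zeta'+(K\zeta+\ell)\cdot\dot q\big)+O(H+\nu\|D(u)\|),\\
-\ddt(K\xi\cdot\zeta)&=-\eps^{-1}\big(K\zeta\cdot\dot q+K\xi\cdot\zeta'\big)+O(H),\\
\tfrac12\ddt(\Mo\zeta'\cdot\zeta'+K\zeta\cdot\zeta)&=-\eps^{-1}\ell\cdot\zeta'+O(H).
\end{align*}
When these identities are integrated and added to \eqref{eq:m1}, all the terms of order $\eps^{-1}$ cancel. Hence
\[
\mathcal E=\tfrac12\|u\|^2+\frac{U(r)-U(a)}{\eps^2}-M\dot q\cdot\zeta'-K\xi\cdot\zeta+\tfrac12(\Mo\zeta'\cdot\zeta'+K\zeta\cdot\zeta)
\]
satisfies $\mathcal E(t)+\nu\int_0^t\|D(u)\|^2\le\mathcal E(0)+C\int_0^tH$. Now $\mathcal E\ge cH-C$ and $\mathcal E(0)\le C$, so Gronwall's lemma gives \eqref{eq:bounds}. In particular $|r-a|\le C\eps<\rho$ for small $\eps$, and the restriction on $r$ is removed by continuity.\qed

\subsection{Averaging of the fast variables}
We prove Proposition~\ref{prop:avg}. By \eqref{eq:bounds}, we may assume that $q_\eps\to(x,a)$ uniformly and that $\dot q_\eps$ converges weakly-$*$.

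Suppose first that $\nu>0$. Korn's inequality bounds $v_\eps$ in $L^2_tH^1_y$ on the liquid domain, and \eqref{eq:v} bounds $\int v_\eps\cdot\varphi$ in $H^1(0,T)$. Lemma~\ref{lem:compact} therefore applies along a subsequence, and
\begin{equation}\label{eq:strong}
\Gamma(q_\eps,v_\eps)\to\Gamma(q,v),\qquad f(q_\eps,v_\eps)\to f(q,v)\qquad\text{strongly in }L^2(0,T).
\end{equation}
The right-hand sides of \eqref{eq:v} and \eqref{eq:venergy} are affine in $\dot q_\eps$, with coefficients that converge strongly by the same lemma. Both relations thus pass to the limit.

If $\nu=0$, then \eqref{eq:venergy}, \eqref{eq:bounds} and Gronwall's lemma give
\[
\sup_{t\le T}\|v_\eps\|^2+\nu_\eps\int_0^T\|D(v_\eps)\|^2\le C\big(\|v_\eps(0)\|^2+\nu_\eps\big)\to0 .
\]
Hence $v=0$, and \eqref{eq:strong} holds with zero limits.

The bounded sequence $Y_\eps$ generates, after extraction, a Young measure $(\mu_t)$ with uniformly bounded support. For $B$ continuous and $k_\eps\to k$ in $L^1(0,T)$, we have
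\begin{equation}\label{eq:young}
k_\eps B(x_\eps,Y_\eps)\rightharpoonup k\,\langle B\rangle\quad\text{weakly in }L^1(0,T).
\end{equation}
Let $B=B(Y)$ be of class $C^1$. By \eqref{eq:Y},
\[
\eps\ddt B(Y_\eps)=\cL(x_\eps)Y_\eps\cdot\nabla B(Y_\eps)+O(\eps)\quad\text{in }L^2(0,T).
\]
The left-hand side tends to zero in distributions. Using a countable dense family of functions $B$, we conclude that, for a.e. $t$, $\langle\cL(x(t))Y\cdot\nabla B\rangle=0$ for every $B\in C^1$. Applying this to $B\circ e^{s\cL(x(t))}$ shows that $\mu_t$ is invariant under the frozen flow. This proves (a).

If $I$ is invariant, the term of order $\eps^{-1}$ is absent from $\ddt I(x_\eps,Y_\eps)$. This derivative is then bounded in $L^2(0,T)$, which gives the uniform convergence. Its weak limit is \eqref{eq:slow}, by \eqref{eq:strong} and \eqref{eq:young}. This proves (b).\qed

\section{Proof of the main results}\label{sec:main}
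\subsection{The limiting system}
Exhaust $\cO$ by compact sets $\cK_k\subset\operatorname{int}\cK_{k+1}$, with $x_0\in\operatorname{int}\cK_1$. By Proposition~\ref{prop:bounds} and maximality, for small $\eps$ the solution exists up to the minimum $T_k^\eps$ of $k$ and the first time at which $x_\eps$ reaches $\partial\cK_k$. Extract a subsequence such that $T_k^\eps\to T_k>0$ for every $k$, and set $T_*=\sup_kT_k$. After a diagonal extraction, Proposition~\ref{prop:avg} applies on every $[0,T]$ with $T<T_*$. If $T_*<\infty$, the argument at the end of the proof of Proposition~\ref{prop:exist} shows that $x([0,T_*))$ lies in no compact subset of $\cO$.

The components of $P_x=\Mo_{xx}X$ are invariant. Hence $X_\eps$ converges uniformly to a function $X(t)$ with $X(0)=X_0$, and $X$ is constant on the support of $\mu_t$. By (a), $\zeta'$ and $b$ have mean zero, so $\dot x=X$ and $x$ is of class $C^1$.

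Fix $z\in\R^{3N}$ and apply \eqref{eq:slow} to $I=P\cdot z$. The term of \eqref{eq:P} containing $U$ does not contribute, since $U$ is independent of $x$. Consider the three groups of variables $X$, $\theta$ and $(\eta,b)$. As $x(t)\in\cO$, a product of two variables from different groups has mean zero. Therefore
\begin{equation}\label{eq:xlim}
\ddt(\Mo\dot x\cdot z)=\tfrac12(\partial_z\Mo)\dot x\cdot\dot x+\big((\Gamma-\nu\Ao)\dot x+f\big)\cdot z+F^a\cdot z+G\cdot z,
\end{equation}
where $G\cdot z=\frac12\tr(\Sigma\,\partial_z\Mo)$ with $\Sigma=\langle b\otimes b\rangle$, and
\[
F^a\cdot z=\Big\langle\tfrac12(\partial_z\Mo)\zeta'\cdot\zeta'-\re(\theta\,\partial_{\zeta_r}\partial_zg)-\partial_{\zeta'_x}(\Mo\zeta')\cdot z\Big\rangle .
\]
The $x$-component of the equation for $Z$ reads $\Omega^2\Mo Z\cdot z=\partial_zg$. Thus $\Mo\zeta'\cdot z=\Omega^{-1}\re(\ii\theta\,\partial_zg)$. For complex numbers $\alpha,\beta$ we have $\langle\re(\theta\alpha)\re(\theta\beta)\rangle=\frac12\re(\bar\alpha\beta)$. It follows that
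\[
F^a\cdot z=\frac{\Omega^2}4(\partial_z\Mo)Z\cdot\overline Z-\frac12\re\big(Z_r\cdot\overline{\nabla_r\partial_zg}\big)-\frac12\re\big(Z_x\cdot\overline{\nabla_x\partial_zg}\big).
\]
Differentiating $\cV=-\frac14\overline{\nabla g}\cdot(K-\Omega^2\Mo)^{-1}\nabla g$ shows that the right-hand side equals $-\partial_z\cV$.

We have obtained \eqref{eq:v}, \eqref{eq:venergy} and the $x$-component of \eqref{eq:q} with the force $F=-\nabla\cV+G$. By Proposition~\ref{prop:split}, the field $u=h_{(x,a)}[\dot x]+v$ gives a weak solution of the limit system. This proves part (i) of Theorem~\ref{thm:main}.

\subsection{Prepared data}
The energy of the free oscillations,
\[
I=\tfrac12(\Mo b\cdot b+K\eta\cdot\eta),
\]
is smooth and invariant, and $\nabla_PI=b$. The first mean in \eqref{eq:slow} is that of a cubic form in $Y$ which vanishes when $(\eta,b)=0$. Each of its monomials thus contains at least one free amplitude or its conjugate.

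A monomial with exactly one such factor has frequency $\pm\omega_k+j\Omega$ with $|j|\le2$. Under the hypothesis of (ii), this is nonzero for a.e. $t$, so the monomial has mean zero. The remaining monomials are bounded by $CI$ on the support of $\mu_t$. The second mean in \eqref{eq:slow} equals $-\nu\langle\Ao b\cdot b\rangle\le0$, by (a) and the skew-symmetry of $\Gamma$.

Hence $\ddt\langle I\rangle\le C\langle I\rangle$. For prepared data $\langle I\rangle(0)=0$, so $\langle I\rangle=0$ on $[0,T]$. Thus $\Sigma=0$, which proves (ii).

\subsection{Damped adiabatic invariants}
Assume the non-resonance condition of (iii). Let $\Lambda$ be either $\{1,\dots,J\}$ or a single index whose frequency stays simple on $[0,T]$. Locally in $x$, the span of the corresponding modes has a smooth $\Mo$-orthonormal basis. We denote it again by $(e_j)_{j\in\Lambda}$, although its elements need not be eigenvectors, and we write $\be$ for the matrix with these columns. Then $K\be=\Mo\be\,O^2$, where $O(x)$ is smooth, symmetric and positive definite. Set
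\[
\beta=\be^\top P,\qquad \alpha=O^{-2}\be^\top K\eta,\qquad I_\Lambda=\tfrac12\big(O^{-1}\beta\cdot\beta+O\alpha\cdot\alpha\big).
\]
The frozen flow is $\alpha'=\beta$, $\beta'=-O^2\alpha$. The function $I_\Lambda$ is invariant and does not depend on the basis.

Put $S=\langle\beta\otimes\beta\rangle$. The vector $c=\beta+\ii O\alpha$ evolves by $e^{\ii sO}$. By (a), $\langle c\otimes c\rangle=0$ and $\langle c\otimes\bar c\rangle$ commutes with $O$. Taking real parts, we obtain
\begin{equation}\label{eq:equi}
SO=OS,\qquad\langle\alpha\otimes\alpha\rangle=O^{-2}S,\qquad\langle I_\Lambda\rangle=\tr(O^{-1}S).
\end{equation}
In particular, $O^{-1}S$ is symmetric and nonnegative.

We claim that the first mean in \eqref{eq:slow} vanishes for $I=I_\Lambda$. Each of its cubic monomials contains an amplitude from $\Lambda$. Those with three oscillating factors have nonzero frequency by hypothesis, and those with one oscillating factor also have nonzero frequency. A monomial with two oscillating factors can have zero frequency only if both come from $\Lambda$. We may therefore set
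\[
\theta=0,\qquad w=X+\be\beta,\qquad\xi=\eta=\be_r\alpha,
\]
and retain in $\dot\alpha$ and $\dot\beta$ only the terms that are bilinear in $X$ and $(\alpha,\beta)$.

By \eqref{eq:P}, the coefficient of $\beta_k$ in $\dot\beta_j$ is
\[
\partial_Xe_j\cdot\Mo e_k+(\partial_{e_{k,x}}e_j)\cdot\Mo X+(\partial_{e_j}M)X\cdot e_k .
\]
For a fixed vector $X\in\R^{3N}$, the identity $e_j\cdot\Mo X=0$ holds for all $x$. Differentiating it shows that the middle term equals $-(\partial_{e_{k,x}}M)X\cdot e_j$. The retained part of $\dot\beta$ is thus $(B+B')\beta$, where
\[
B_{jk}=\partial_Xe_j\cdot\Mo e_k+(\partial_{e_{j,r}}M)X\cdot e_k,\qquad B'_{jk}=(\partial_{e_{j,x}}M)X\cdot e_k-(\partial_{e_{k,x}}M)X\cdot e_j .
\]
The matrix $B'$ is skew-symmetric.

Next, $\alpha=\be^\top\Mo\eta$, the matrix $\be^\top\Mo$ vanishes on $\R^{3N}$, and $\be^\top\Mo\be_r=\mathrm{Id}$. By \eqref{eq:eta}, the retained part of $\dot\alpha$ is
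\[
-\be^\top\Mo(\partial_X\be)\alpha-\be^\top(\partial_{\be_r\alpha}M)X=-B^\top\alpha .
\]
Writing $O_X=\partial_XO$ and using \eqref{eq:equi}, we find that the first mean in \eqref{eq:slow} equals
\[
\tr\big((B+B'-B^\top)O^{-1}S\big)+\tfrac12\tr(O_XO^{-2}S)-\tfrac12\tr(O_XO^{-1}SO^{-1}).
\]
The first trace pairs a skew-symmetric matrix with a symmetric one, and the other two cancel. This proves the claim.

In the second mean in \eqref{eq:slow}, we have $\nabla_PI_\Lambda=\be O^{-1}\beta$. By (a), the term $f$ does not contribute, and only the part $\be\beta$ of $w$ does. The matrix $\be^\top\Gamma\be$ is skew-symmetric, so it drops out as well. We conclude that
\begin{equation}\label{eq:ILambda}
\ddt\langle I_\Lambda\rangle=-\nu\tr\big(\be^\top\Ao\be\,O^{-1}S\big),\qquad\langle I_\Lambda\rangle(0)=\sum_{k\in\Lambda}I_k^0 .
\end{equation}
For $\Lambda=\{1,\dots,J\}$, the right-hand side is at most $-\nu\lambda(x)\langle I_\Lambda\rangle$, and $|\Sigma|\le C(x)\langle I_\Lambda\rangle$. This gives the bound on $G$.

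If all the frequencies are simple, \eqref{eq:ILambda} with $\Lambda=\{k\}$ is the equation for $I_k:=\langle I_{\{k\}}\rangle$ in \eqref{eq:actions}. Moreover $\Sigma=\sum_k\omega_kI_k\,e_k\otimes e_k$. Differentiating the eigenvalue equation gives $\partial_z\omega_k=-\frac12\omega_k(\partial_z\Mo)e_k\cdot e_k$. Hence $G=-\sum_kI_k\nabla\omega_k$, and Theorem~\ref{thm:main} is proved.\qed

\subsection{Low frequencies}
We prove Corollary~\ref{cor:low}. The mode $e_1$ is the $\Mo$-orthogonal projection of $e_{1,r}$ onto the complement of $\R^{3N}$. By Lemma~\ref{lem:contact},
\[
1=\Mo e_1\cdot e_1\le\Mo e_{1,r}\cdot e_{1,r}\le C\,Ke_1\cdot e_1=C\omega_1^2 .
\]
Thus $\omega_*>0$. If $2\Omega<\omega_*$, then $\cO=\cX$ and part (ii) of Theorem~\ref{thm:main} applies for every $T<T_*$.

The eigenvalues of $K-\Omega^2\Mo$ relative to $\Mo$ have modulus at least $\Omega^2$. Also, $\partial_zg=\int_{\partial\cF}p_a\,\cN[z]$ is bounded by $C|z|$. Lemma~\ref{lem:contact} therefore shows that $\cV$ is bounded on $\cX$. By \eqref{eq:limenergy} and the same lemma, $\dot x$ is bounded on $[0,T_*)$. If $T_*<\infty$, then $x(t)$ has a limit as $t\to T_*$, and this limit must belong to $\partial\cX$.\qed

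\subsection{Distant bubbles and Newton's law}
\begin{proof}[Proof of Theorem~\ref{thm:far}]
Put $\bar x=\delta x$ and $s_i(z)=\int_{\partial\cB_i}\cN[z]$. Represent the potential of $h_q[z]$ as
\[
\Phi(y)=-\sum_j\int_{\partial\cB_j}\frac{\mu_j(y')}{4\pi|y-y'|}\,dy'.
\]
Computing the flux through $\partial\cB_j$ gives $\int\mu_j=s_j(z)$. The Neumann condition is a linear system for $(\mu_j)\in L^2(\mathbb S^2)^N$. Its diagonal blocks are the invertible operators of isolated spheres. For $y=x_i+a_i\hat y$ and $y'=x_j+a_j\hat y'$ with $i\ne j$, we have
\[
\frac1{|y-y'|}=\frac\delta{|\bar x_i-\bar x_j+\delta(a_i\hat y-a_j\hat y')|}.
\]
The off-diagonal blocks involve one derivative of this kernel in $y$, so they are $\delta^2$ times operators that are smooth in $(\bar x,\delta)$ up to $\delta=0$. The densities are therefore smooth in $(\bar x,\delta)$, and differ by $O(\delta^2)$ from those of isolated spheres. From $\Mo z\cdot z'=-\int_{\partial\cF}\Phi\,\cN[z']$ we get
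\begin{equation}\label{eq:Mfar}
\Mo=M^\infty+\delta M^1+O(\delta^2),\qquad M^1z\cdot z'=\sum_{i\ne j}\frac{s_i(z)s_j(z')}{4\pi|\bar x_i-\bar x_j|}.
\end{equation}
Here and below, the remainders are controlled with all their derivatives in $\bar x$. The matrix $M^\infty$ is diagonal. It equals $2\pi a_i^3/3$ on the translations of bubble $i$, and $4\pi a_i^3/(l+1)$ on its harmonics of degree $l$. Hence the $\omega_k(x)$ tend to the frequencies \eqref{eq:isolated}, and $x\in\cO$ for small $\delta$.

With $R_0=(K-\Omega^2M^\infty)^{-1}$, we have
\begin{gather*}
(K-\Omega^2\Mo)^{-1}=R_0+\delta\Omega^2R_0M^1R_0+O(\delta^2),\\
\partial_zg=\sum_i\phi(\bar x_i)s_i(z)+\delta\sum_i|\cB_i|\nabla\phi(\bar x_i)\cdot z_{x,i}+O(\delta^2).
\end{gather*}
As a vector of $E$, $s_i$ is $4\pi a_i^2$ times the unit radial mode of bubble $i$. Thus $s_i\cdot R_0s_j=\chi_i\delta_{ij}$. Since $R_0$ is diagonal, the translational term of $\nabla g$ contributes only $O(\delta^2)$ to $\cV$. Substitution in \eqref{eq:V} gives \eqref{eq:far}. Each derivative in $x$ adds a factor $\delta$.
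\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:newton}]
Define $a_i$ by $2\pi a_i^3/3=m_i$, and choose $\Omega$ with $2\Omega<\omega_{i,l}$ for all $i$ and $2\le l\le L$. For a large constant $\Theta$, formula \eqref{eq:isolated} provides exponents $\gamma_i>1$ such that
\[
a_i^2(\omega_{i,0}^2-\Omega^2)=\Theta,\qquad \omega_{i,0}>2\Omega .
\]
Choose $c_i$ so that $a_i$ is the equilibrium radius. Then $\chi_i=6m_i/\Theta$. Finally, take $p_a>0$ constant with $9\Omega^2p_a^2=2\pi\Theta^2$.

For $\nu=0$, $v=0$ and $G=0$, equation \eqref{eq:xlim} is the Euler--Lagrange equation of $\frac12\Mo\dot x\cdot\dot x-\cV(x)$. Set $\tau=\delta^{3/2}t$ and $\tilde x(\tau)=\delta x(t)$. By \eqref{eq:far} and \eqref{eq:Mfar}, after subtracting a constant and dividing by $\delta$, this Lagrangian becomes
\[
\frac12\sum_im_i|\tilde x_i'|^2+\sum_{i<j}\frac{m_im_j}{|\tilde x_i-\tilde x_j|}+O(\delta).
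\]
The remainder is $O(\delta)$ in every $C^k$ norm near the given trajectory. By continuous dependence, we may fix $\delta$ so that the solution with the stated data exists for $\tau\le T$, satisfies $|\tilde x-\bar x|\le\kappa/2$, and stays in the open set where $\omega_1>2\Omega$.

Now take any sequence $\eps\to0$, $\nu_\eps\to0$ and any corresponding maximal weak solutions. By Theorem~\ref{thm:main}(i)--(ii), each subsequential limit solves this Euler--Lagrange equation as long as $\omega_1>2\Omega$. By uniqueness and continuity, it coincides with the solution just constructed for $t<\min(T_*,\delta^{-3/2}T)$. That solution stays in a compact subset of $\cO$, so $T_*>\delta^{-3/2}T$. Uniform convergence along a subsequence of every such sequence proves the corollary.
\end{proof}

\end{document}
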